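\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Counting the eigenvalues of the Fokker--Planck operator:\\ failure of Weyl's law and the optimal exponent on the torus}
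\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number $\cN(\lambda)$ of eigenvalues with real part at most $\lambda$ of the kinetic Fokker--Planck operator. On the torus $\T^n$, $n\geq2$, we prove that $\cN(\lambda)=O(\lambda^{\frac{5n}2-1})$ for every smooth potential and that this exponent is attained by generic real potentials, whereas the free operator has $\cN(\lambda)\asymp\lambda^{\frac{3n}2}$. Weyl's law fails on the torus in every dimension, even for entire potentials. For confining potentials on $\R^n$, we prove the corresponding upper bound, which determines the exponent when $n=1$. For $n\geq4$, we show that an arbitrarily small Schwartz perturbation of a radial potential, for instance the harmonic one, raises the exponent above that of the heat trace.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

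\subsection{Context}

Let $X$ be either $\T^n=(\R/2\pi\Z)^n$ or $\R^n$. The Fokker--Planck operator with potential $V$ is the closure in $L^2(X_x\times\R^n_v)$ of
\begin{equation}\label{e:P}
\cP_V=\mathcal T+\mathcal H,\qquad \mathcal T=v\cdot\partial_x-\nabla V(x)\cdot\partial_v,\qquad \mathcal H=-\Delta_v+\frac{|v|^2}4-\frac n2,
\end{equation}
initially defined on $C_c^\infty$. It governs the law of a Langevin particle, divided by the square root of the Maxwellian, with all physical constants equal to $1$. When $X=\T^n$, we take $V$ smooth and set $d=0$. When $X=\R^n$, we assume that for some $\sigma\in(0,1]$ and $c,C>0$,
\begin{equation}\label{e:hyp}
V\in C^\infty(\R^n;\R),\qquad \partial^\alpha V\in L^\infty\ \text{ for }|\alpha|\geq2,\qquad |\nabla V(x)|\geq c|x|^\sigma-C,
\end{equation}
and we set $d=\frac n{2\sigma}$. For lower bounds we also require
\begin{equation}\label{e:hyp2}
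|\nabla V(x)|\leq C\langle x\rangle^\sigma .
\end{equation}
In both settings the spectrum is discrete. We are interested in the counting function
\[
\cN_V(\lambda)=\#\{\text{eigenvalues $z$ of }\cP_V\ |\ \Re z\leq\lambda\},
\]
where eigenvalues are always repeated according to their algebraic multiplicity.

Much is known about regions containing the spectrum: see \cite{EH,HeN,HN} in Euclidean space and \cite{BL,NSW,Vi} on manifolds. Far less is known about the number of eigenvalues, since $\cP_V$ is not elliptic and is far from normal. The closest earlier result, and our starting point, is due to Alphonse, Bouclet and L\'eautaud. From a short-time parametrix, they deduce in \cite[Theorem 1.17]{ABL} that on $\R^n$, under \eqref{e:hyp}--\eqref{e:hyp2},
\begin{equation}\label{e:ABL}
c\Big(\frac\lambda{\log\lambda}\Big)^{\frac{3n}2+d}\leq\cN_V(\lambda)\leq C\lambda^{\frac{5n}2+3d}
\end{equation}
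for large $\lambda$, and they raise the question of sharper bounds \cite[Remark 1.19]{ABL}.

The natural guess is that the left-hand exponent is the correct one. Indeed $\tr e^{-t\cP_V}\asymp t^{-\frac{3n}2-d}$ by \cite[Theorem 6.8]{ABL}. Moreover
\begin{equation}\label{e:weyl}
\cN_V(\lambda)\asymp\lambda^{\frac{3n}2+d}
\end{equation}
in the two standard solvable cases: the harmonic potential (see \cite[Appendix C]{ABL}), and $V=0$ on $\T^n$, where the eigenvalues are $|\alpha|+|\xi|^2$ with $\alpha\in\N^n$, $\xi\in\Z^n$. We call \eqref{e:weyl} \emph{Weyl's law}. The aim of this article is to show that it is false, and to find the exponent that replaces it on the torus.

\subsection{The upper bound}

For $\lambda\geq2$, set
\[
\mathsf n(\lambda)=\lambda^{\frac{5n}2-1+d}\quad\text{if }n\geq2,\qquad \mathsf n(\lambda)=\lambda^{\frac32+d}\log\lambda\quad\text{if }n=1 .
\]

\begin{theo}[Upper bound]\label{t:upper}
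Let $V\in C^\infty(\T^n;\C)$, or let $V$ satisfy \eqref{e:hyp} on $\R^n$. Then $\cN_V(\lambda)\leq C\,\mathsf n(\lambda)$ for all $\lambda\geq2$. On the torus, $C$ depends only on $n$ and on a bound for $\|\nabla V\|_{L^\infty}$.
\end{theo}

\begin{rema}
This lowers the right-hand exponent in \eqref{e:ABL} by $1+\frac n\sigma$. When $n=1$ it closes the gap up to logarithms: under \eqref{e:hyp}--\eqref{e:hyp2}, $\log\cN_V(\lambda)/\log\lambda\to\frac32+\frac1{2\sigma}$. The quantity $\mathsf n(\lambda)$ is comparable to the volume of the region
\begin{equation}\label{e:region}
|x|^\sigma+|v|+|\eta|\leq\lambda^{\frac12},\qquad |v\cdot\xi|\leq\lambda,\qquad|\xi|\leq\lambda^{\frac32},
\end{equation}
where $(\xi,\eta)$ is dual to $(x,v)$ and the term $|x|^\sigma$ is omitted on the torus. Weyl's law only accounts for the part where $|\xi|\lesssim\lambda^{1/2}$.
\end{rema}

\subsection{The optimal exponent on the torus}

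We consider three real Fr\'echet spaces $\cF$: the space $C^\infty(\T^n;\R)$, the Schwartz space $\mathcal S(\R^n;\R)$, and the space $\mathcal O(\T^n;\R)$ of real functions on $\T^n$ extending to entire functions, with locally uniform convergence on $\C^n$.

\begin{defi}\label{d:typ}
A property holds for \emph{typical} elements of $\cF$ if there is $W_*\in\cF$ such that, for every $W\in\cF$, it holds at $sW+(1-s)W_*$ for almost every $s\in\R$.
\end{defi}

Letting $s\to1$, we see that such a property holds on a dense set. Here is our main result.

\begin{theo}[Failure of Weyl's law on the torus]\label{t:torus}
There is a constant $C_n$ for which the following hold.
\begin{enumerate}
\item If $n\geq2$, then for typical $V\in C^\infty(\T^n;\R)$ and all large $\lambda$,
\[
\cN_V(\lambda)\geq\lambda^{\frac{5n}2-1}(\log\lambda)^{-C_n}.
\]
\item If $n\geq2$, then for typical $V\in\mathcal O(\T^n;\R)$ and all large $\lambda$,
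\[
\cN_V(\lambda)\geq\lambda^{\frac{3n}2+\frac{n-1}6}(\log\lambda)^{-C_n}.
\]
\item If $n=1$, then for typical $V$ in either space, $\displaystyle\limsup_{\lambda\to\infty}\frac{\cN_V(\lambda)}{\lambda^{3/2}\log\lambda}>0$.
\end{enumerate}
Moreover, for every $n\geq1$, the potentials $V$ such that
\[
\limsup_{\lambda\to\infty}\frac{\log\cN_V(\lambda)}{\log\lambda}=\frac{5n}2-1
\]
form a dense $G_\delta$ subset of $C^\infty(\T^n;\R)$.
\end{theo}

\begin{rema}
The strategy is as follows. On a Fourier mode $\xi$ with $\lambda^{1/2}\ll|\xi|\ll\lambda^{3/2}$, the free operator has no eigenvalue below $|\xi|^2\gg\lambda$. We show that a single sinusoidal potential, oscillating nearly in the direction of $\xi$ and with complex amplitude of size $\exp(-\lambda^{3/2}/|\xi|)$, creates about $\lambda^{n+1/2}/|\xi|$ eigenvalues with real part about $\lambda$. The difficulty is that each $\xi$ needs its own potential, and that the effects of these potentials cannot be added by perturbation theory. We choose all their frequencies in a sparse sublattice of $\Z^n$, so that different $\xi$ lie in different invariant subspaces. Subharmonicity then shows that, on average over the phases, the potentials meant for the other modes do no harm in the subspace of $\xi$.
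\end{rema}

\begin{rema}
The use of plurisubharmonic functions to pass from one example with many eigenvalues to generic ones is due to Christiansen \cite{Ch} and Christiansen--Hislop \cite{CH}, for scattering resonances; see also \cite{DV,Cu}. Section \ref{s:real} follows this idea. In those works the initial example is a radial potential. Here the solvable examples have too few eigenvalues, and the main task is to construct one. That tiny random perturbations of a non-normal operator can produce as many eigenvalues as a phase space volume allows is known from the work of Hager and Sj\"ostrand, see \cite{HS,Sj}. Those results do not apply here: $\cP_V$ is not elliptic, and the perturbation must be of the form $\nabla W(x)\cdot\partial_v$, with $W$ depending on only half of the variables.
\end{rema}

\subsection{Confining potentials}

\begin{theo}[Failure of Weyl's law in Euclidean space]\label{t:euclid}
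Let $n\geq4$ and $\nu=\lfloor n/2\rfloor$. Let $V_0$ be radial and satisfy \eqref{e:hyp}--\eqref{e:hyp2}. Then for typical $W\in\mathcal S(\R^n;\R)$,
\[
\liminf_{\lambda\to\infty}\frac{\log\cN_{V_0+W}(\lambda)}{\log\lambda}\geq\frac{3n}2+\frac n{2\sigma}+\frac{(\nu-1)^2}\nu .
\]
With $\limsup$ in place of $\liminf$, this holds on a dense $G_\delta$ subset of $\mathcal S(\R^n;\R)$.
\end{theo}

\begin{rema}
(1) The potential $V_0+W$ still satisfies \eqref{e:hyp}--\eqref{e:hyp2}, so its heat trace is still of order $t^{-\frac{3n}2-\frac n{2\sigma}}$. The contributions of the additional eigenvalues cancel in the trace. For the harmonic potential on $\R^4$, the exponent jumps from $8$ to at least $8+\frac12$.

(2) The proof replaces translations by rotations, of which only $\nu$ commute. We do not know whether Theorem \ref{t:upper} is optimal on $\R^n$ for $n\geq2$, nor whether the exponent in \eqref{e:weyl} can be exceeded on $\R^2$ or $\R^3$.
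\end{rema}

\noindent\textit{Outline of the article.} Section \ref{s:sub} contains the subharmonicity arguments common to all the lower bounds. Theorem \ref{t:upper} is proved in Section \ref{s:upper}, Theorem \ref{t:torus} in Section \ref{s:torus}, and Theorem \ref{t:euclid} in Section \ref{s:euclid}, where we use the parametrix of \cite{ABL}. Three elementary lemmas are postponed to Appendix \ref{s:app}. Unlabelled norms are $L^2$ norms or operator norms on $L^2$. For Weyl's inequalities, Lidskii's theorem and Fredholm determinants we refer to \cite{Si}.

\section{Complex potentials and subharmonicity}\label{s:sub}

In this section, either $X=\T^n$ and $V_0=0$, or $X=\R^n$ and $V_0$ satisfies \eqref{e:hyp}. Perturbations $W$ are complex valued, smooth in the first case and Schwartz in the second.

\subsection{Spectral sums}

The operators $e^{-t\cP_{V_0}}$ are contractions, and there is $D>0$ such that
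\begin{equation}\label{e:smooth}
\|\nabla_ve^{-t\cP_{V_0}}\|\leq Ct^{-\frac12},\qquad\|e^{-t\cP_{V_0}}\|_{\tr}\leq Ct^{-D},\qquad0<t\leq1 .
\end{equation}
On $\R^n$ these are \cite[Theorems 1.11 and 6.5]{ABL}. The first of these theorems, applied with $V=0$ and after a Fourier transform in $x$, also says that
\[
t^{\frac12}\nabla_ve^{-t(\mathcal H+i\xi\cdot v)}\quad\text{and}\quad(1+t^3|\xi|^2+t\mathcal H)^Ne^{-t(\mathcal H+i\xi\cdot v)}
\]
are bounded uniformly in $\xi\in\R^n$ and $t\in(0,1]$, for each $N$. This gives \eqref{e:smooth} on the torus.

\begin{lemm}\label{l:dyson}
The operator $\cP_{V_0+W}$ generates a semigroup, and its eigenvalues satisfy
\begin{equation}\label{e:left}
\Re z\geq-\tfrac n2-\tfrac14\|\nabla W\|_{L^\infty}^2 .
\end{equation}
For $t>0$, the map $W\mapsto e^{-t\cP_{V_0+W}}$ takes values in the trace class. It is continuous for $\|\nabla W\|_{L^\infty}$ and holomorphic on complex lines. If $t\leq1$ and $\|\nabla W\|_{L^\infty}\leq At^{-1/2}$, then $\|e^{-t\cP_{V_0+W}}\|_{\tr}\leq C_At^{-D}$.
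\end{lemm}

\begin{proof}
The identity $\Re\langle\cP_{V_0}u,u\rangle=\|\nabla_vu\|^2+\frac14\|vu\|^2-\frac n2\|u\|^2$ shows that $B=\nabla W\cdot\partial_v$ has relative bound zero, and gives \eqref{e:left}. By \eqref{e:smooth} and the Miyadera--Voigt theorem \cite[Section III.3]{EN}, the perturbed semigroup is the sum over $j\geq0$ of
\[
\int_{s_0+\dots+s_j=t}e^{-s_0\cP_{V_0}}Be^{-s_1\cP_{V_0}}\cdots Be^{-s_j\cP_{V_0}}\,ds_1\cdots ds_j .
\]
One of the $s_i$ is at least $t/(j+1)$. We split the corresponding exponential in two halves and estimate the right one in trace norm. For $t\leq1$, the trace norm of the $j$-th term is then at most
\[
C\Big(\frac{j+1}t\Big)^D\frac{(Ct^{1/2}\|\nabla W\|_{L^\infty})^j}{\Gamma(1+j/2)} .
\]
All the assertions follow, using the semigroup property when $t>1$.
\end{proof}

Let $V=V_0+W$ and let $E$ be a closed subspace invariant under the semigroup. Denote by $r_1\leq r_2\leq\dots$ the real parts of the eigenvalues of $\cP_V$ in $E$, completed by $+\infty$ if there are finitely many. We set
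\[
S_k(V;E)=r_1+\dots+r_k,\qquad Z_t(V;E)=\sum_je^{-tr_j},
\]
and we omit $E$ when it is the whole space. The Riesz subspace of a nonzero eigenvalue of $e^{-t\cP_V}$ is finite dimensional and invariant under the semigroup, so it is a sum of root spaces of $\cP_V$. Hence the $e^{-tr_j}$ are the moduli of the eigenvalues of $e^{-t\cP_V}|_E$, and they depend continuously on $W$. By the theorems of Lidskii and Weyl,
\begin{equation}\label{e:lidskii}
\big|\tr(e^{-t\cP_V}|_E)\big|\leq Z_t(V;E)\leq\|e^{-t\cP_V}\|_{\tr}.
\end{equation}

\begin{lemm}\label{l:ZN}
Let $\lambda\geq2$, $\|\nabla W\|_{L^\infty}\leq A\lambda^{1/2}$ and $Z_{1/\lambda}(V_0+W;E)\geq K\geq1$. Then at least $c_AK$ of the $r_j$ are at most $C_A\lambda\log\lambda$.
\end{lemm}

\begin{proof}
By \eqref{e:left}, for any $\Lambda>0$,
\begin{equation}\label{e:split}
Z_{1/\lambda}\leq C_A\,\#\{j\ |\ r_j\leq\Lambda\}+e^{-\Lambda/(2\lambda)}Z_{1/(2\lambda)} .
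\end{equation}
Since $Z_{1/(2\lambda)}\leq C_A\lambda^D$, the last term is at most $\frac12$ if $\Lambda$ is a large multiple of $\lambda\log\lambda$.
\end{proof}

\begin{lemm}\label{l:sub}
Let $V_a=V_0+W^0+aW^1$, and let $E$ be invariant for every $a\in\C$. Then $a\mapsto S_k(V_a;E)$ is superharmonic or identically $+\infty$, and $a\mapsto Z_t(V_a;E)$ is continuous and subharmonic.
\end{lemm}

\begin{proof}
Vesentini's theorem \cite{Ve} states that the logarithm of the spectral radius of a holomorphic family of bounded operators is subharmonic or identically $-\infty$. The spectral radius of the $k$-th exterior power of $e^{-\cP_{V_a}}|_E$ is $e^{-S_k}$, which proves the first claim. Next, with $S_0=0$,
\[
Z_t=t^2\int_\R e^{-t\mu}\sum_j(\mu-r_j)_+\,d\mu=t^2\int_\R e^{-t\mu}\sup_{k\geq0}\,(k\mu-S_k)\,d\mu,
\]
so $Z_t$ satisfies the sub-mean value inequality. It is continuous because $\sum_{j>k}e^{-tr_j}\leq Z_{t/2}^2/k$ tends to zero locally uniformly in $a$.
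\end{proof}

The next lemma allows us to add the effects of many potentials.

\begin{lemm}[Superposition]\label{l:super}
Let $E_1,\dots,E_J$ be mutually orthogonal closed subspaces, invariant for all the potentials $V_0+\sum_{i\leq J}b_iW_i$ with $b\in\C^J$. Then there is $b$ with $|b_1|=\dots=|b_J|=2$ such that
\[
Z_t\Big(V_0+\sum_ib_iW_i\Big)\geq\frac13\sum_jZ_t(V_0+W_j;E_j).
\]
\end{lemm}

\begin{proof}
Take the $b_i$ independent and uniformly distributed on the circle of radius $2$. The sub-mean value inequality in each $b_i$, $i\neq j$, gives the first inequality in
\[
\mathbb E\,Z_t\Big(V_0+\sum_ib_iW_i;E_j\Big)\geq\mathbb E\,Z_t(V_0+b_jW_j;E_j)\geq\frac13Z_t(V_0+W_j;E_j).
\]
The second holds because the Poisson kernel of the disc of radius $2$ at the point $1$ lies between $\frac13$ and $3$. It remains to sum over $j$.
\end{proof}

\subsection{From complex potentials to real ones}\label{s:real}

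It is enough to construct one small complex potential for each scale.

\begin{prop}\label{p:real}
Let $\cF$ be one of our three spaces. Let $W_j\in\cF+i\cF$, $j\geq1$, form an absolutely convergent series for each seminorm. Assume that $\cN_{V_0+W_j}(\Lambda_j)\geq k_j$, with $\Lambda_j\geq1$ and $k_j\in\N^*$. Then for typical $W\in\cF$:
\begin{enumerate}
\item $\cN_{V_0+W}(j^2\Lambda_j)\geq k_j/2$ for all large $j$;
\item there is $C>0$ such that $\cN_{V_0+W}(C\Lambda_j)\geq k_j/2$ for infinitely many $j$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $u_j(W)=S_{k_j}(V_0+W)/(k_j\Lambda_j)$, so that $u_j(W_j)\leq1$. By \eqref{e:left}, on any set where $\|\nabla W\|_{L^\infty}$ is bounded we have $u_j+C\geq0$, with $C$ independent of $j$. We call $W$ \emph{good} if
\[
\sum_jj^{-2}u_j(W)<+\infty\qquad\text{and}\qquad\liminf_ju_j(W)<+\infty .
\]
A good $W$ satisfies both conclusions. Indeed the $r_i$ are bounded below, so $r_{\lceil k_j/2\rceil}\leq2\Lambda_j(u_j(W)+C)$, and $u_j(W)=o(j^2)$.

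Let $W=\sum_ib_iW_i$, with $b_i$ independent and uniform on the circle of radius $2$. The argument of Lemma \ref{l:super} with reversed inequalities, applied to the partial sums and followed by Fatou's lemma, gives
\[
\mathbb E\,(u_j(W)+C)\leq\mathbb E\,(u_j(b_jW_j)+C)\leq3(1+C).
\]
Thus $W$ is almost surely good. We fix such a complex $W$.

Suppose now that $W^0+s_0W^1$ is good for some $s_0\in\C$. By Lemmas \ref{l:sub} and \ref{l:harnack}, for $R>|s_0|$,
\[
\int_{-R}^R\big(u_j(W^0+sW^1)+C_R\big)\,ds\leq CR\big(u_j(W^0+s_0W^1)+C_R\big),
\]
with nonnegative integrands. Summation in $j$ and Fatou's lemma show that $W^0+sW^1$ is good for almost every real $s$. With $(W^0,W^1,s_0)=(\Re W,\Im W,i)$, this produces a good $W_*\in\cF$. For arbitrary $W'\in\cF$, we conclude by taking $(W^0,W^1,s_0)=(W_*,W'-W_*,0)$.
\end{proof}

\begin{rema}\label{r:gdelta}
For $\beta>0$, the set of $W\in\cF$ with $\limsup\log\cN_{V_0+W}(\lambda)/\log\lambda\geq\beta$ is a $G_\delta$. It equals
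\[
\bigcap_{l\geq1}\bigcup_{\lambda\geq l}\big\{W\ \big|\ \#\{j\ |\ r_j<\lambda\}>\lambda^{\beta-1/l}\big\},
\]
and the inner sets are open by continuity of the $e^{-r_j}$.
\end{rema}

\section{Proof of the upper bound}\label{s:upper}

We confine the relevant functions to the region \eqref{e:region}. A conjugation takes care of $x$, an averaging estimate of $\xi$, and a complex dilation in $v$ of the imaginary parts of the eigenvalues.

\subsection{Conjugation}

Let $\cV$ be the Hilbert space with norm
\[
\|u\|_\cV^2=\|u\|^2+\|\nabla_vu\|^2+\|vu\|^2+\||\nabla V|u\|^2,
\]
the last term being omitted on the torus. We have $\cV\subset L^2\subset\cV'$. In the spirit of \cite{AAMN}, we work in the space $\cW=\{u\in\cV\ |\ v\cdot\partial_xu\in\cV'\}$ with its graph norm. By Lemma \ref{l:density},
\begin{equation}\label{e:skew}
\Re\langle v\cdot\partial_xu,u\rangle=0,\qquad u\in\cW .
\end{equation}
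The following is an Agmon-type estimate. The cross term $v\cdot\nabla V$ is a classical one for this operator, see for instance \cite{HSS}.

\begin{lemm}\label{l:agmon}
Let $V$ satisfy \eqref{e:hyp} and let $\eps>0$ be small enough. Then $e^{\eps v\cdot\nabla V}u\in\cV$ for every root vector $u$ of $\cP_V$.
\end{lemm}

\begin{proof}
Let $\Psi=\eps(|v|^2+v\cdot\nabla V+|\nabla V|^2)\geq0$. We have
\[
-\mathcal T\Psi=\eps\big(|\nabla V|^2+2v\cdot\nabla V-V''(v,v)-2V''(v,\nabla V)\big)\geq\tfrac{3\eps}4|\nabla V|^2-C\eps|v|^2
\]
and $|\nabla_v\Psi|^2\leq C\eps^2(|v|^2+|\nabla V|^2)$. For small $\eps$ there is therefore $c>0$ with $\frac14|v|^2-\mathcal T\Psi-|\nabla_v\Psi|^2\geq2c\Psi$. Set $\Phi=R\log(1+\Psi/R)$. Its differential is $\frac R{R+\Psi}d\Psi$, and $\frac R{R+\Psi}\leq1$, so
\[
\tfrac14|v|^2-\mathcal T\Phi-|\nabla_v\Phi|^2\geq2c\frac{R\Psi}{R+\Psi}\geq c\min(R,\Psi).
\]
Root vectors are Schwartz functions \cite[Proposition 6.9]{ABL}, and $e^\Phi$ grows polynomially. Assume that $(\cP_V-z)u=g$ with $e^\Psi g\in L^2$, and let $f=e^\Phi u$. Integrating by parts in $\Re\langle e^\Phi g,f\rangle$, we obtain
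\[
\|\nabla_vf\|^2+\int\big(c\min(R,\Psi)-\tfrac n2-\Re z\big)|f|^2\leq\|e^\Psi g\|\,\|f\| .
\]
There is $R_0$ such that the parenthesis is at least $1$ when $R\geq R_0$ and $\Psi\geq R_0$. On $\{\Psi\leq R_0\}$ we have $|f|\leq e^{R_0}|u|$. Hence $\|f\|+\|\nabla_vf\|$ is bounded as $R\to\infty$, so that $e^\Psi u$ and $\nabla_v(e^\Psi u)$ are in $L^2$. By induction along Jordan chains, this holds for all root vectors. The lemma follows since $e^{\eps v\cdot\nabla V}=e^{-\eps(|v|^2+|\nabla V|^2)}e^\Psi$.
\end{proof}

We fix such an $\eps$, with also $\eps\leq\frac12$ and $\eps\|V''\|_{L^\infty}\leq\frac18$. On the torus we take $\eps=0$. The conjugated operator is
\[
L=e^{\eps v\cdot\nabla V}\cP_Ve^{-\eps v\cdot\nabla V}=v\cdot\partial_x+B_0,
\]
where, for $\theta\in\C$,
\[
B_\theta=-e^{-2\theta}\Delta_v-e^{-\theta}(1-2\eps)\nabla V\cdot\partial_v+e^{2\theta}\Big(\frac{|v|^2}4-\eps V''(v,v)\Big)+(\eps-\eps^2)|\nabla V|^2-\frac n2 .
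\]
This is an entire family of bounded operators from $\cV$ to $\cV'$. There are $\mu,c,\theta_0>0$ such that
\begin{equation}\label{e:coercive}
\Re\langle e^{-\theta}(B_\theta+\mu)u,u\rangle\geq c\|u\|_\cV^2,\qquad|\theta|<2\theta_0 .
\end{equation}
Indeed, for $\theta=0$ the first order term is skew-symmetric on $\R^n$ and can be absorbed on the torus, and the inequality is stable under small perturbations.

Set $L_\theta=e^\theta v\cdot\partial_x+B_\theta$. For $|\theta|<2\theta_0$, the operator $L_\theta+\mu:\cW\to\cV'$ is bounded below by \eqref{e:skew} and \eqref{e:coercive}. It is also onto: an element of $\cV$ annihilating its range solves the adjoint equation, hence lies in $\cW$, and vanishes by the same two facts. We denote by $R_\theta$ the restriction of the inverse to $L^2$.

\subsection{A dimension estimate}

The proof of the next lemma uses the splitting of velocity averaging lemmas \cite{GLPS}.

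\begin{lemm}\label{l:dim}
Let $\Lambda\geq2$. Let $E\subset\cW$ be a subspace such that, for all $u\in E$ and $w\in\cV$,
\begin{equation}\label{e:E}
\|u\|_\cV\leq\Lambda^{\frac12}\|u\|,\qquad|\langle v\cdot\partial_xu,w\rangle|\leq\Lambda^{\frac12}\|u\|\big(\|w\|_\cV+\Lambda^{\frac12}\|w\|\big).
\end{equation}
Then $\dim E\leq C\,\mathsf n(\Lambda)$. In particular, the embedding of $\cW$ in $L^2$ is compact.
\end{lemm}

\begin{proof}
On $\R^n$, we first multiply $E$ by $\chi(\Lambda^{-1/2}\nabla V)$, where $0\leq\chi\leq1$ is smooth, equal to $1$ on the ball of radius $2$ and supported in the ball of radius $4$. This divides $L^2$ norms by at most $2$. The cutoff has gradient $O(\Lambda^{-1/2})$, and on its support $|\nabla V|\leq4\Lambda^{1/2}$ and $|x|\leq\ell:=C\Lambda^{1/(2\sigma)}$. We set $\ell=1$ on the torus. In both cases, we may now regard $E$ as a space of functions on $(\R/2\pi\ell\Z)^n\times\R^n$ whose unit vectors satisfy
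\begin{equation}\label{e:E2}
\|\nabla_vu\|+\|vu\|\leq C\Lambda^{\frac12},\qquad|\langle v\cdot\partial_xu,w\rangle|\leq C\Lambda^{\frac12}\big(\|\nabla_vw\|+\|vw\|+\Lambda^{\frac12}\|w\|\big).
\end{equation}

Let $u_\xi(v)$, $\xi\in\ell^{-1}\Z^n$, be the Fourier coefficients of such a $u$, normalized by $\sum\|u_\xi\|^2=1$. For a large constant $A$, set
\[
\beta_\xi=\max\big(A\Lambda,(A\Lambda)^{-\frac12}|\xi|\big),\qquad s=\frac{\xi\cdot v}{\beta_\xi},\qquad\text{so that }|\nabla_vs|\leq(A\Lambda)^{\frac12}.
\]
In \eqref{e:E2} we take $w_\xi=\frac s{1+s^2}u_\xi$ for $\xi$ in an arbitrary finite set, and $w_\xi=0$ otherwise. This gives
\[
\sum_\xi\beta_\xi\int\frac{s^2}{1+s^2}|u_\xi|^2\,dv\leq CA^{\frac12}\Lambda .
\]
Hence the mass of $|u_\xi(v)|^2$ in $\{|\xi\cdot v|\geq\beta_\xi\}$ is at most $CA^{-1/2}$.

If $|\xi|\geq(A\Lambda)^{3/2}$, the set $\{|\xi\cdot v|\leq\beta_\xi\}$ is a slab of width $2(A\Lambda)^{-1/2}$. By the one-dimensional inequality $\|f\|_{L^\infty}^2\leq\|f\|\|f'\|$, these slabs carry a total mass at most
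\[
2(A\Lambda)^{-\frac12}\sum_\xi\|u_\xi\|\|\nabla_vu_\xi\|\leq CA^{-\frac12}.
\]
The mass in $\{|v|\geq A\Lambda^{1/2}\}$ is at most $CA^{-2}$. We can thus fix $A$ so that at least half of the mass lies in
\[
\Omega=\big\{(\xi,v)\ \big|\ |\xi|\leq(A\Lambda)^{\frac32},\ |\xi\cdot v|\leq A\Lambda,\ |v|\leq A\Lambda^{\frac12}\big\}.
\]

For each $\xi$, we cover the section of $\Omega$ by at most $C_\delta\Lambda^{n-1}\min(\Lambda,\Lambda^{3/2}/|\xi|)$ disjoint cubes of side $\delta\Lambda^{-1/2}$. The total number of cubes is at most
\[
C_\delta\,\ell^n\Lambda^{n+\frac12}\int_{|\xi|\leq C\Lambda^{3/2}}\frac{d\xi}{1+|\xi|}\leq C_\delta\,\mathsf n(\Lambda).
\]
If $\dim E$ were larger, there would be a unit vector $u$ such that each $u_\xi$ has mean zero on each of its cubes. The Poincar\'e inequality would give $\frac12\leq C\delta^2$, which is false for small $\delta$.

Finally, \eqref{e:E} holds whenever $\|u\|_\cW\leq\Lambda^{1/2}\|u\|$ on $E$. The embedding of Hilbert spaces $\cW\to L^2$ is thus bounded below on no infinite-dimensional subspace, and so it is compact.
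\end{proof}

\subsection{Complex dilation and counting}

We use the method of Aguilar and Combes \cite{AC}. It was recently applied to $\cP_V$ in the variable $x$ by Wang \cite{Wa}, for dilation analytic potentials. Dilating $v$ instead requires no analyticity of $V$.

\begin{proof}[Proof of Theorem \ref{t:upper}]
By Lemma \ref{l:dim}, $(R_\theta)_{|\theta|<2\theta_0}$ is a holomorphic family of compact operators on $L^2$. Let $u$ be a root vector of $\cP_V$ for the eigenvalue $z$. Then $e^{\eps v\cdot\nabla V}u$ is in $\cV$, by Lemma \ref{l:agmon} on $\R^n$ and by the energy identity on the torus, and its image under $L$ is in $L^2$. It therefore belongs to $\cW$. Consequently $(z+\mu)^{-1}$ is an eigenvalue of $R_0$, with at least the multiplicity of $z$.

For real $\theta$, the dilation $v\mapsto e^\theta v$ makes $R_\theta$ unitarily equivalent to $R_0$, so $1-(z+\mu)R_\theta$ is not invertible. By the analytic Fredholm theorem, it is invertible for no $\theta$ in the disc. For $\theta=\pm i\theta_0$ there is thus $f\in\cW\setminus\{0\}$ with $(L_\theta+\mu)f=(z+\mu)f$, and \eqref{e:skew}--\eqref{e:coercive} give $\Re(e^{\mp i\theta_0}(z+\mu))>0$. Hence, for $\lambda\geq2$,
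\begin{equation}\label{e:disc}
\Re z\leq\lambda\quad\Longrightarrow\quad|z+\mu|\leq C\lambda .
\end{equation}

Let $s_j$ be the singular values of $R_0$. If $s_j\geq1/r$, there is a subspace of $\cW$ of dimension $j$ on which $\|(L+\mu)u\|\leq r\|u\|$. By \eqref{e:skew}, \eqref{e:coercive} and the boundedness of $B_0$, it satisfies \eqref{e:E} with $\Lambda=C(r+2)$. So $\#\{j\ |\ s_j\geq1/r\}\leq C\mathsf n(r+2)$, and this number is zero for $r<1/\|R_0\|$. By Weyl's inequality, the number of eigenvalues of $R_0$ of modulus at least $1/\Lambda$ is at most
\[
\sum_j\log_+(e\Lambda s_j)=\int_0^{e\Lambda}\#\{j\ |\ s_j\geq1/r\}\,\frac{dr}r\leq C\,\mathsf n(\Lambda).
\]
With \eqref{e:disc}, this proves the theorem. On the torus, $V$ has entered the constants only through $\|\nabla V\|_{L^\infty}$.
\end{proof}

\section{Lower bounds on the torus}\label{s:torus}

\subsection{A single Bloch fiber}

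On $L^2(\R_v)$, let $\mathfrak h=-\partial_v^2+\frac{v^2}4-\frac12$ and $\mathfrak p_\kappa=\mathfrak h+i\kappa v$. The eigenvalues of $\mathfrak p_\kappa$ are $l+\kappa^2$, $l\in\N$. They are simple, and the eigenfunctions are the Hermite functions evaluated at $v+2i\kappa$. Given $\kappa,\omega>0$, set $\kappa_j=\kappa+j\omega$. On $\ell^2(\Z;L^2(\R))$, consider
\[
Q_a=\bigoplus_{j\in\Z}\mathfrak p_{\kappa_j}-a\mathsf B,\qquad\mathsf B=(\mathsf J+\mathsf J^{-1})\partial_v,\qquad a\in\C,
\]
where $\mathsf J$ is the shift in $j$. This is the fiber with quasi-momentum $\kappa$ of the one-dimensional operator with potential $2a\omega^{-1}\sin(\omega x)$. The proof of Lemma \ref{l:dyson} applies to $Q_a$, and we define $Z_t(Q_a)$ as before.

\begin{prop}\label{p:fiber}
Let $\lambda$ be large enough, $\lambda^{3/5}\leq\kappa\leq\lambda^{3/2}/\log\lambda$ and $4\kappa\leq\omega\leq\lambda^3$. There is $a\in\C$ such that
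\[
|a|\leq\exp(-\lambda^{\frac32}/\kappa)\qquad\text{and}\qquad Z_{1/\lambda}(Q_a)\geq e^{-8}\lambda^{\frac32}/\kappa .
\]
\end{prop}

Conjugation by $(-1)^j$ shows that $\tr e^{-\tau Q_a}$ is even in $a$. Let $c(\tau)$ be the coefficient of $a^2$ in its Taylor series. We first compute it exactly.

\begin{lemm}\label{l:c2}
For $0<s<\tau\leq1$, set
\[
G(s)=\frac{\cosh(\frac\tau2-s)}{\sinh\frac\tau2},\qquad g=G(0)-G(s),\qquad g_0=\frac{s(\tau-s)}\tau .
\]
Then
\begin{equation}\label{e:c2}
c(\tau)=\frac\tau{4(1-e^{-\tau})}\sum_{j\in\Z}\int_0^\tau\big(\omega^2g^2-G(s)\big)\exp\Big(-\frac{(\kappa_j\tau-\omega s)^2}\tau-\omega^2(g_0-g)\Big)\,ds,
\end{equation}
and
\begin{equation}\label{e:g}
G(s)\leq\frac3\tau,\qquad g\geq\frac13\min(s,\tau-s),\qquad0\leq g_0-g\leq\frac{\tau s^2}{12}.
\end{equation}
\end{lemm}

\begin{proof}
By the Dyson series, cyclicity of the trace and the symmetry $s\mapsto\tau-s$,
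\begin{equation}\label{e:c2bis}
c(\tau)=\frac\tau2\int_0^\tau\tr\big(\mathsf Be^{-sQ_0}\mathsf Be^{-(\tau-s)Q_0}\big)\,ds=\tau\sum_j\int_0^\tau\tr\big(\partial_ve^{-s\mathfrak p_{\kappa_j-\omega}}\partial_ve^{-(\tau-s)\mathfrak p_{\kappa_j}}\big)\,ds .
\end{equation}
Write $\mathfrak h=\mathfrak a^*\mathfrak a$ with $\mathfrak a=\partial_v+\frac v2$, so that $\partial_v=\frac12(\mathfrak a-\mathfrak a^*)$. The Gibbs state of $\mathfrak h$ at inverse temperature $\tau$ is Gaussian. With $\bar n=(e^\tau-1)^{-1}$, the two-point function of $\partial_v$ is $-\frac14((\bar n+1)e^{-s}+\bar ne^s)=-\frac14G(s)$. Thus for real $\alpha,\beta$, as one can also check on Mehler's kernel,
\begin{equation}\label{e:gibbs}
\tr\big(e^{\alpha\partial_v}e^{-s\mathfrak h}e^{\beta\partial_v}e^{-(\tau-s)\mathfrak h}\big)=\frac1{1-e^{-\tau}}\exp\Big(-\frac{G(0)(\alpha^2+\beta^2)+2G(s)\alpha\beta}8\Big).
\end{equation}
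For imaginary $\kappa$ we have $\mathfrak p_\kappa=e^{2i\kappa\partial_v}(\mathfrak h+\kappa^2)e^{-2i\kappa\partial_v}$. So, for imaginary $\kappa$ and $\omega$, applying $\partial_\alpha\partial_\beta$ to \eqref{e:gibbs} at $\beta=-\alpha=2i\omega$ yields
\[
\tr\big(\partial_ve^{-s\mathfrak p_{\kappa-\omega}}\partial_ve^{-(\tau-s)\mathfrak p_\kappa}\big)=\frac{\omega^2g^2-G(s)}{4(1-e^{-\tau})}\exp\big(\omega^2g-s(\kappa-\omega)^2-(\tau-s)\kappa^2\big).
\]
Both sides are entire in $(\kappa,\omega)$, so this also holds for real values. Since
\[
s(\kappa-\omega)^2+(\tau-s)\kappa^2=\frac{(\kappa\tau-\omega s)^2}\tau+\omega^2g_0,
\]
we obtain \eqref{e:c2}.

Next, $\frac1g=\frac12\coth\frac s2+\frac12\coth\frac{\tau-s}2$. From $\frac1x\leq\coth x\leq\frac1x+\frac x3$ we get $\frac1{g_0}\leq\frac1g\leq\frac1{g_0}+\frac\tau{12}$ and $G(s)\leq\coth\frac\tau2\leq\frac3\tau$. These imply \eqref{e:g}.
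\end{proof}

\begin{proof}[Proof of Proposition \ref{p:fiber}]
Let $t=1/\lambda$, $k=\lceil\lambda^{3/2}/\kappa\rceil$ and $\tau=kt$. Then
\[
k\geq\log\lambda,\qquad\lambda^{\frac12}\leq\kappa\tau\leq2\lambda^{\frac12},\qquad\tau\leq1,\qquad|\kappa_j|\geq(1+|j|)\kappa .
\]

\emph{Step 1: we show that $c(\tau)\geq e^{-4k}$.} In \eqref{e:c2}, consider $j=0$ and the interval $|\omega s-\kappa\tau|\leq\tau^{1/2}$. There $s\leq\tau/2$ and $\frac12\lambda^{1/2}\leq\omega s\leq3\lambda^{1/2}$. By \eqref{e:g},
\[
\omega^2g^2-G(s)\geq\frac\lambda{36}-\frac{3\lambda}k\geq\frac\lambda{40},\qquad\omega^2(g_0-g)\leq\frac{9\lambda\tau}{12}\leq k .
\]
This interval therefore contributes at least $c\lambda\tau^{1/2}\omega^{-1}e^{-k}\geq2\lambda^{-3}e^{-k}$.

By \eqref{e:g} again, the integrands can be negative only where
\[
\omega\min(s,\tau-s)\leq3(3/\tau)^{\frac12}\leq\kappa\tau/2 .
\]
At such a point, $|\kappa_j\tau-\omega s|\geq\frac\tau2\min(|\kappa_j|,|\kappa_{j-1}|)$. The total negative contribution is thus at most
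\[
C\sum_je^{-\tau\kappa_j^2/4}\leq C\exp(-k\lambda^{\frac15}/4)\leq\lambda^{-3}e^{-k}.
\]
Hence $c(\tau)\geq\lambda^{-3}e^{-k}\geq e^{-4k}$.

\emph{Step 2: we pass to the determinant.} The function $\Delta(y,a)=\det(1-ye^{-tQ_a})$ is entire, and its product expansion gives $|\Delta(y,a)|\leq\exp(|y|Z_t(Q_a))$. Near $y=0$ we have $\log\Delta=-\sum_{l\geq1}\frac{y^l}l\tr e^{-ltQ_a}$. Thus the coefficient $\Delta_2(y)$ of $a^2$ in $\Delta$ satisfies
\[
\frac{\Delta_2(y)}{\Delta(y,0)}=-\sum_{l\geq1}\frac{c(lt)}l\,y^l .
\]
Since $Z_t(Q_0)=(1-e^{-t})^{-1}\sum_je^{-t\kappa_j^2}\leq C\lambda e^{-\lambda^{1/5}}$, we have $|\Delta(y,0)|\geq\frac12$ for $|y|\leq e^8$. The Cauchy inequalities on $|y|=e^8$ and $|a|=e^{-k}$ now give
\[
e^{8k}\,\frac{c(kt)}k\leq2e^{2k}\exp\Big(e^8\max_{|a|=e^{-k}}Z_t(Q_a)\Big).
\]
By Step 1, the last exponential is at least $e^{2k}/(2k)\geq e^k$. This is the result.
\end{proof}

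\subsection{Superposition of the fibers}

\begin{prop}\label{p:onescale}
Let $\lambda$ be large enough and $\lambda^{5/8}\leq\Xi\leq\lambda^{3/2}/\log\lambda$. There is a complex trigonometric polynomial $W$ on $\T^n$, of degree at most $C\Xi^2\lambda^{-1/2}$, such that
\[
\sum_\zeta|\widehat W(\zeta)|\leq C\,\Xi^n\exp(-\lambda^{\frac32}/\Xi),\qquad Z_{1/\lambda}(W)\geq\begin{cases}c\,\lambda^{n+\frac12}\,\Xi^{n-1}&\text{if }n\geq2,\\ c\,\lambda^{\frac32}\log\lambda&\text{if }n=1.\end{cases}
\]
\end{prop}

\begin{proof}
Let $M=\lceil4\Xi\rceil$. For $\xi\in\Z^n$ with $2\lambda^{3/5}\leq|\xi|\leq\Xi$, let $E_\xi$ be the space of functions whose frequencies in $x$ lie in $\xi+M\Z^n$. These spaces are mutually orthogonal. They are invariant for every potential with frequencies in $M\Z^n$.

Fix $\xi$ and choose $p\in\Z^n$ within distance $\sqrt n$ of $\Xi\lambda^{-1/2}\xi/|\xi|$. Write $\xi=\kappa\frac p{|p|}+\xi_\perp$ with $\xi_\perp\perp p$, and let $\omega=M|p|$. The angle between $\xi$ and $p$ is $O(\lambda^{1/2}/\Xi)$, so
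\[
|\xi_\perp|\leq C\lambda^{\frac12},\qquad\tfrac12|\xi|\leq\kappa\leq|\xi|,\qquad4\kappa\leq\omega\leq C\Xi^2\lambda^{-\frac12}\leq\lambda^3 .
\]
Let $a$ be given by Proposition \ref{p:fiber}, and set $W_\xi=2a\omega^{-1}\sin(Mp\cdot x)$.

The functions with frequencies in $\xi+\Z Mp$ form a subspace of $E_\xi$ which is invariant for $W_\xi$. We split $v$ into its components along $p$ and orthogonal to $p$. On this subspace, $\cP_{W_\xi}$ is then the tensor sum of $Q_a$ and of $\mathcal H_\perp+i\xi_\perp\cdot v_\perp$, where $\mathcal H_\perp$ is the harmonic oscillator on $\R^{n-1}$. The second operator has the eigenvalues $|\alpha|+|\xi_\perp|^2$, $\alpha\in\N^{n-1}$. Taking tensor products of root vectors, we obtain
\[
Z_{1/\lambda}(W_\xi;E_\xi)\geq Z_{1/\lambda}(Q_a)\,\frac{e^{-|\xi_\perp|^2/\lambda}}{(1-e^{-1/\lambda})^{n-1}}\geq c\,\frac{\lambda^{n+\frac12}}{|\xi|}.
\]
Lemma \ref{l:super} provides $W=\sum_\xi b_\xi W_\xi$, with $|b_\xi|=2$, such that $Z_{1/\lambda}(W)\geq c\lambda^{n+1/2}\sum_\xi|\xi|^{-1}$. The last sum is at least $c\,\Xi^{n-1}$ if $n\geq2$, and at least $c\log\lambda$ if $n=1$.
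\end{proof}

\begin{proof}[Proof of Theorem \ref{t:torus}]
Let $W_j$ be given by Proposition \ref{p:onescale} with $\lambda=2^j$, $j$ large, and one of the following choices of $\Xi$.
\begin{itemize}
\item If $\Xi=\lambda^{3/2}/(\log\lambda)^2$, each $C^N$ norm of $W_j$ is $O(\lambda^{C_N}e^{-(\log\lambda)^2})$. So $\sum W_j$ converges absolutely in $C^\infty$.
\item If $\Xi=\lambda^{2/3}/\log\lambda$, then $|W_j|\leq C\lambda^n\exp(CR\lambda^{5/6}-\lambda^{5/6}\log\lambda)$ on $\{|\Im x|\leq R\}$. So $\sum W_j$ converges absolutely in the space of entire periodic functions, and in $C^\infty$.
\end{itemize}

Let $n\geq2$. By Lemma \ref{l:ZN}, $\cN_{W_j}(C\lambda\log\lambda)\geq c\lambda^{n+1/2}\Xi^{n-1}$. Up to powers of $\log\lambda$, the right-hand side is $\lambda^{\frac{5n}2-1}$ for the first choice and $\lambda^{\frac{3n}2+\frac{n-1}6}$ for the second. Items 1 and 2 follow from the first part of Proposition \ref{p:real} and the monotonicity of $\cN_V$.

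Let $n=1$, and make the second choice. For large $j$ we have $\|\nabla W_j\|_{L^\infty}\leq1$, so Theorem \ref{t:upper} gives $Z_{1/(2\lambda)}(W_j)\leq C\lambda^{3/2}\log\lambda$. Using \eqref{e:split} with $\Lambda=A\lambda$, where $A$ is a large constant, we get $\cN_{W_j}(A\lambda)\geq c\lambda^{3/2}\log\lambda$. Item 3 follows from the second part of Proposition \ref{p:real}.

The last assertion follows from items 1 and 3, Remark \ref{r:gdelta} and Theorem \ref{t:upper}.
\end{proof}

\section{Lower bounds in Euclidean space}\label{s:euclid}

Let $V_0$ be as in Theorem \ref{t:euclid}. We write $x=(x_1,\dots,x_\nu,x')\in(\R^2)^\nu\times\R^{n-2\nu}$ and denote by $\theta(x)\in\T^\nu$ the polar angles of $x_1,\dots,x_\nu$. For $\phi\in\T^\nu$, let $R_\phi$ be the rotation which adds $\phi$ to these angles, and let $\cR_\phi u(x,v)=u(R_\phi x,R_\phi v)$. We say that $u$ has angular momentum $\ell\in\Z^\nu$ if $\cR_\phi u=e^{i\ell\cdot\phi}u$ for all $\phi$. Angular momenta will play the role of the frequencies of Section \ref{s:torus}. Since the variables no longer separate, we detect the eigenvalues through the traces of $\cR_\phi e^{-t\cP_V}$.

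\subsection{Asymptotics of the twisted trace}

Fix $\eps\in(0,\frac14)$ and a nonzero real $\chi\in C_c^\infty(\R^n)$, invariant under all $R_\phi$ and supported where $1<|x_i|<2$ for all $i\leq\nu$. Set
\[
t=\frac1\lambda,\qquad M=\big\lfloor\lambda^{\frac32+\frac1{2\sigma}-\eps}\big\rfloor\geq\tfrac12\lambda^{2-\eps}.
\]
For $p\in\Z^\nu\setminus\{0\}$, let $\hat p=p/|p|$ and $b=\nabla(\hat p\cdot\theta)$. Then $\frac12\leq|b|\leq1$ on the support of $\chi$. Our perturbations are
\[
W_p(x)=\frac{2t}{|p|}\,\chi\Big(\frac x{Mt^{3/2}}\Big)\sin\big(Mp\cdot\theta(x)\big).
\]
They satisfy $\|\nabla W_p\|_{L^\infty}\leq C\lambda^{1/2}$, and they are invariant under $R_{2\pi j/M}$ for $j\in\Z^\nu$. Let $c_p(j)$ be the coefficient of $a^2$ in $\tr(\cR_{2\pi j/M}\,e^{-t\cP_{V_0+aW_p}})$. We also define the even function
\begin{equation}\label{e:Gamma}
\Gamma_p(\varsigma)=\frac1{4(4\pi)^{n/2}}\int_{\R^n}\chi^2|b|^2\big(\varsigma^2|b|^2-2\big)e^{-\varsigma^2|b|^2/12}\,dx,\qquad\varsigma\in\R .
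\end{equation}
Uniformly in $p$, it has Gaussian decay and satisfies $\Gamma_p\leq-c<0$ on $[-1,1]$.

\begin{prop}\label{p:twist}
As $\lambda\to\infty$ and $|p|\to\infty$ with $|p|\leq\lambda$, uniformly for $|j|\leq\lambda^{1-\eps}$,
\[
c_p(j)=\frac{M^n}{|p|}\Big(\int_\R e^{2\pi i\varsigma\,\hat p\cdot j}\,\Gamma_p(\varsigma)\,d\varsigma+o(1)\Big).
\]
\end{prop}

\begin{proof}
Let $\phi=2\pi j/M$. Throughout the proof we use rescaled variables: the original position and velocity are $t^{3/2}x$ and $t^{1/2}v$.

\emph{Step 1: reduction to the parametrix.} In these variables, $t\nabla W_p\cdot\partial_v=B_++B_-$, where
\[
B_+=e^{iMp\cdot\theta(x)}f(x/M)\cdot\partial_v,\qquad f=\chi b-\frac i{M|p|}\nabla\chi,
\]
and $B_-$ has the conjugate coefficients. Let $U_s=e^{-st\cP_{V_0}}$. We argue as in \eqref{e:c2bis}, using that $\cR_\phi$ commutes with $B_\pm$ and $U_s$. The terms containing $B_+$ twice or $B_-$ twice shift the angular momentum, so their trace is zero. The two remaining terms are complex conjugates. Hence
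\begin{equation}\label{e:T}
c_p(j)=2\Re\int_0^{1/2}T(s)\,ds,\qquad T(s)=\tr\big(B_-U_sB_+U_{1-s}\cR_\phi\big).
\end{equation}

We now state the parametrix of \cite[Theorem 1.4, Lemma 2.12, Proposition 3.7]{ABL} in our variables. Let $F(x)=t^{1/2}(\nabla V_0)(t^{3/2}x)$. For $0<s\leq1$, the operator $U_s$ is the sum of a remainder and of an operator with kernel
\begin{equation}\label{e:kernel}
k_s(x,v;y,w)=s^{-2n}\mathcal K_s(x,v,Y,Z),\qquad Y=\frac{x-y-\frac s2(v+w)}{s^{3/2}},\quad Z=\frac{v-w+sF(x)}{s^{1/2}} .
\end{equation}
Here
\[
\mathcal K_s=e^{-\frac{st^2}4\left(|v+\frac s2F(x)|^2+\frac{s^2}{12}|F(x)|^2\right)}\mathcal G(Y,Z)+O(t),\qquad\mathcal G(Y,Z)=\frac{3^{n/2}}{(2\pi)^n}e^{-3|Y|^2-\frac14|Z|^2},
\]
where $O(t)$ refers, uniformly in $s$, to the space $C_b^\infty(\R^{2n}_{x,v};\mathcal S(\R^{2n}_{Y,Z}))$. For any given $N$, if enough terms are taken, the remainder has norm $O((st)^N)$ even after composition on both sides with $N$ derivatives and $N$ factors $v$ or $\nabla V_0$, in the original variables. By \eqref{e:hyp}, its product with $B_\pm$ can thus be made $O((st)^N)$ in trace norm, as in \cite[Proposition 6.1]{ABL}. Moreover $\|B_\pm U_s\|\leq Cs^{-1/2}$ by \eqref{e:smooth}. The remainders therefore contribute $o(1)$ to \eqref{e:T}, and we discard them since $M^n/|p|\geq1$.

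By cyclicity we move both velocity derivatives onto $U_{1-s}\cR_\phi$. With $x^\phi=R_{-\phi}x$ and $v^\phi=R_{-\phi}v$, we get
\[
T(s)=-\sum_{\alpha,\beta=1}^n\int e^{i\varphi}\,\overline{f_\alpha}\Big(\frac xM\Big)f_\beta\Big(\frac yM\Big)\,k_s(x,v;y,w)\,\partial_{v_\alpha}\partial_{w_\beta}\big[k_{1-s}(y,w;x^\phi,v^\phi)\big]\,dx\,dv\,dy\,dw,
\]
where $\varphi=Mp\cdot(\theta(y)-\theta(x))$.

\emph{Step 2: a uniform bound.} We take $(x,u,Y,Z)$ as variables of integration, where
\[
v=x-x^\phi+u,\qquad w=v+sF(x)-s^{\frac12}Z,\qquad y=x-sv-\tfrac{s^2}2F(x)+s^{\frac32}\big(\tfrac12Z-Y\big).
\]
The Jacobian cancels the factor $s^{-2n}$. The arguments $(Y',Z')$ of $\mathcal K_{1-s}$ are given by
\begin{align*}
(1-s)^{\frac32}Y'&=-u-s^{\frac32}Y+\tfrac12s^{\frac12}Z-\tfrac s2F(x)-\tfrac{1-s}2(v^\phi-v),\\
(1-s)^{\frac12}Z'&=-s^{\frac12}Z+sF(x)+(1-s)F(y)-(v^\phi-v).
\end{align*}
On the support of the integrand, $|x|+|y|\leq CM$. By \eqref{e:hyp2} and the bound $M|\phi|^2\leq C\lambda^{-\eps}$, we have there
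\begin{equation}\label{e:small}
|F(x)|+|F(y)|=o(1),\qquad|x-x^\phi|\leq C\lambda^{1-\eps},\qquad|v^\phi-v|=o(1)\langle u\rangle .
\end{equation}
It follows that $|u|\leq C\langle Y,Z,Y'\rangle$. Also, for $s\leq\frac12$, the derivatives of positive order of $v,y,w,Y',Z'$ with respect to $u$ are bounded. So the factor of $e^{i\varphi}$ and all its $u$-derivatives are $O(\langle u,Y,Z\rangle^{-N})$ for every $N$, uniformly in all parameters.

We have $\nabla_u\varphi=-s|p|\,b(y/M)$ with $|b|\geq\frac12$. Two integrations by parts with the vector field $(|b|^{-2}b)(y/M)\cdot\nabla_u$, whose coefficients have bounded derivatives, give
\begin{equation}\label{e:dom}
|T(s)|\leq CM^n\langle s|p|\rangle^{-2},\qquad0<s\leq\tfrac12 .
\end{equation}

\emph{Step 3: the limit.} Let $s=\varsigma/|p|$, with $\varsigma,u,Y,Z$ in bounded sets, so that $s\to0$. By \eqref{e:small},
\[
(Y',Z')=(-u,0)+o(1),\qquad t|v|+t|w|=o(1),\qquad|y-x|\leq Cs\lambda^{1-\eps}.
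\]
We may thus replace $\mathcal K_s$ and $\mathcal K_{1-s}$, with their derivatives, by $\mathcal G$, and both values of $f$ by $(\chi b)(x/M)$, at the cost of $o(1)$. Since $|p||y-x|^2/M=o(1)$, Taylor's formula gives $\varphi=-\varsigma\,b(x/M)\cdot v+o(1)$. Furthermore,
\[
b(x/M)\cdot(x-x^\phi)=M\sum_i\hat p_i\sin\phi_i=2\pi\,\hat p\cdot j+O(|j|^3/M^2)=2\pi\,\hat p\cdot j+o(1).
\]
In the limit, $\partial_w$ and $\partial_v$ act on the second kernel as $-\frac12\partial_{Y'}+\partial_{Z'}$ and $-\frac12\partial_{Y'}-\partial_{Z'}$. We now use the decay from Step 2 and $\int\mathcal G=1$, and we replace $x$ by $Mx$. This gives
\[
\frac{T(s)}{M^n}=e^{-2\pi i\varsigma\hat p\cdot j}\iint\chi^2e^{-i\varsigma b\cdot u}\Big[\Big((b\cdot\partial_Z)^2-\frac14(b\cdot\partial_Y)^2\Big)\mathcal G\Big](-u,0)\,du\,dx+o(1).
\]
At $Z=0$ we have $(b\cdot\partial_Z)^2\mathcal G=-\frac12|b|^2\mathcal G$, and
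\[
\int e^{-i\varsigma b\cdot u}\mathcal G(-u,0)\,du=(4\pi)^{-\frac n2}e^{-\varsigma^2|b|^2/12}.
\]
Hence the double integral equals $\Gamma_p(\varsigma)$. We conclude with \eqref{e:T} and \eqref{e:dom}.
\end{proof}

\subsection{Counting in classes of angular momenta}

\begin{proof}[Proof of Theorem \ref{t:euclid}]
Let $m=\lambda^{1-2\eps}$ and $q=m^{(\nu-1)/\nu}$. Lemma \ref{l:dir} provides a set $\Pi\subset\Z^\nu\setminus\{0\}$ with at least $cm^{\nu-1}$ elements such that:
\begin{itemize}
\item[(a)] $|p|\leq Cq$ for $p\in\Pi$, and the unit vectors $\hat p$ are $20/m$-separated;
\item[(b)] for $p\in\Pi$, no $p'\in\Z^\nu$ with $0<|p'|\leq\log m$ lies within distance $1/m$ of the line $\R p$.
\end{itemize}
In particular $\log m<|p|\leq\lambda$, so Proposition \ref{p:twist} applies uniformly on $\Pi$.

\emph{Step 1: one direction.} Fix smooth functions $\psi,\psi_0:\R\to[0,1]$. We take $\psi\neq0$ supported in $(\frac18,\frac14)$, and $\psi_0$ supported in $(-1,1)$ and equal to $1$ near $0$. Let $\Theta_p$ be the $\Z^\nu$-periodization of
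\[
\vartheta\mapsto\psi(\hat p\cdot\vartheta)\,\psi_0(m|\vartheta_\perp|),
\]
where $\vartheta_\perp$ is the component of $\vartheta\in\R^\nu$ orthogonal to $p$. By (a), the $\Theta_p$ have disjoint supports. Their Fourier coefficients satisfy $|\widehat\Theta_p(j)|\leq C_Nm^{1-\nu}\langle\hat p\cdot j\rangle^{-N}\langle j_\perp/m\rangle^{-N}$, so that
\begin{equation}\label{e:Theta}
\sum_j|\widehat\Theta_p(j)|\leq C,\qquad\sum_{|j|>\lambda^{1-\eps}}|\widehat\Theta_p(j)|=O(\lambda^{-\infty}).
\end{equation}

Let $E_p$ be the closed span of the functions whose angular momentum $\ell$ satisfies $\Theta_p(\ell/M)\neq0$. The $E_p$ are mutually orthogonal. They are invariant for all the potentials $V_0+\sum_{p'}b_{p'}W_{p'}$, since these preserve $\ell$ modulo $M$. The operator $\mathcal A_p=\sum_j\widehat\Theta_p(j)\cR_{2\pi j/M}$ acts on each class of $\ell$ modulo $M$ as the scalar $\Theta_p(\ell/M)\in[0,1]$. Applying \eqref{e:lidskii} to each class, we obtain
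\begin{equation}\label{e:AZ}
\big|\tr(\mathcal A_pe^{-t\cP_{V_0+aW_p}})\big|\leq Z_t(V_0+aW_p;E_p).
\end{equation}

By Lemma \ref{l:dyson}, $|c_p(j)|\leq C\lambda^D$ for all $j$. So by \eqref{e:Theta} and Proposition \ref{p:twist}, the coefficient of $a^2$ in the trace in \eqref{e:AZ} is
\[
\sum_j\widehat\Theta_p(j)c_p(j)=\frac{M^n}{|p|}\Big(\int_\R\Theta_p(\varsigma\hat p)\,\Gamma_p(\varsigma)\,d\varsigma+o(1)\Big).
\]
By (b), $\Theta_p(\varsigma\hat p)=\psi(\varsigma)$ for $|\varsigma|\leq\log m-1$. The integral is thus $\int\psi\,\Gamma_p+o(1)\leq-c$. The Cauchy inequality and \eqref{e:AZ} give $a_0$ with $|a_0|=1$ and $Z_t(V_0+a_0W_p;E_p)\geq cM^n/q$. By Lemma \ref{l:ZN}, there is an integer $k\geq cM^n/q$ such that
\[
S_k(V_0+a_0W_p;E_p)\leq Ck\lambda\log\lambda .
\]

\emph{Step 2: reducing the amplitude.} By \eqref{e:left} and Lemma \ref{l:sub}, the function
\[
h(a)=k^{-1}S_k(V_0+aW_p;E_p)+C\lambda
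\]
is superharmonic, and it is nonnegative on $\{|a|\leq2\}$ for a suitable $C$. Let $\rho=e^{-(\log\lambda)^2}$. The minimum principle on the annulus $\rho\leq|a|\leq2$ gives
\[
\frac{\log2}{\log(2/\rho)}\,\min_{|a|=\rho}h\leq h(a_0)\leq C\lambda\log\lambda .
\]
Set $\lambda'=\lambda(\log\lambda)^3$. There is thus $a_p$ with $|a_p|=\rho$ and $S_k(V_0+a_pW_p;E_p)\leq Ck\lambda'$. By convexity of the exponential,
\[
Z_{1/\lambda'}(V_0+a_pW_p;E_p)\geq e^{-C}k\geq cM^n/q .
\]

\emph{Step 3: superposition.} Lemma \ref{l:super} provides $W=\sum_{p\in\Pi}b_pa_pW_p$, with $|b_p|=2$, such that
\[
Z_{1/\lambda'}(V_0+W)\geq c\,\frac{M^nm^{\nu-1}}q=c\,M^nm^{\frac{(\nu-1)^2}\nu}.
\]
Let $\beta=\frac{3n}2+\frac n{2\sigma}+\frac{(\nu-1)^2}\nu$. By Lemma \ref{l:ZN}, for $\lambda\geq\lambda_0(\eps)$,
\[
\cN_{V_0+W}\big(\lambda(\log\lambda)^5\big)\geq\lambda^{\beta-2n\eps}.
\]
Each Schwartz seminorm of $W$ is $O(\lambda^Ce^{-(\log\lambda)^2})$, with constants depending on the seminorm but not on $\eps$. We apply this construction with $\lambda=2^l$ and $\eps=\eps_l$, where $\eps_l\to0$ slowly enough that $2^l\geq\lambda_0(\eps_l)$ for large $l$. The first part of Proposition \ref{p:real} and the monotonicity of the counting function give the first assertion of the theorem. The second follows from Remark \ref{r:gdelta}.
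\end{proof}

\appendix

\section{Elementary lemmas}\label{s:app}

\subsection{A Harnack inequality on a segment}

\begin{lemm}\label{l:harnack}
Let $u$ be superharmonic near the disc $\{|s|\leq4R\}$ and nonnegative on it, and let $|s_0|\leq R$. Then $\int_{-R}^Ru(s)\,ds\leq CR\,u(s_0)$, with an absolute constant $C$.
\end{lemm}

\begin{proof}
The mean of $u$ over the disc $D(s_0,3R)$ is at most $u(s_0)$. This disc contains $D(iR,R/2)$, so there is $s_1\in D(iR,R/2)$ with $u(s_1)\leq36\,u(s_0)$. The Poisson kernel of the half-disc $\{|s|<2R,\ \Im s>0\}$ at $s_1$ is at least $c/R$ on $[-R,R]$. Therefore $u(s_1)\geq\frac cR\int_{-R}^Ru$.
\end{proof}

\subsection{A density lemma}

\begin{lemm}\label{l:density}
The space $C_c^\infty(X\times\R^n)$ is dense in $\cW$. In particular, \eqref{e:skew} holds.
\end{lemm}

\begin{proof}
Let $\chi\in C_c^\infty(\R^n)$ be equal to $1$ near $0$. Consider multiplication by $\chi(x/R^2)\chi(v/R)$, the first factor being omitted on the torus. It tends strongly to the identity on $\cV$ and on $\cV'$, and its commutator with $v\cdot\partial_x$ is $O(1/R)$ on $L^2$. So compactly supported functions are dense in $\cW$.

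For functions supported in a fixed compact set, the norms of $\cV$ and $\cV'$ are equivalent to those of $L^2_xH^1_v$ and $L^2_xH^{-1}_v$. Mollification in $x$ converges in these norms and commutes with $v\cdot\partial_x$. We may thus assume in addition that $\partial_xu\in L^2$. Mollification in $v$ then converges in $H^1$, hence in $\cW$.
\end{proof}

\subsection{Separated rational directions}

\begin{lemm}\label{l:dir}
Let $\nu\geq2$, let $m$ be large and let $q=m^{(\nu-1)/\nu}$. There is $\Pi\subset\Z^\nu\setminus\{0\}$ with at least $cm^{\nu-1}$ elements satisfying properties \textup{(a)} and \textup{(b)} in the proof of Theorem \ref{t:euclid}.
\end{lemm}

\begin{proof}
By Minkowski's theorem, every cylinder centered at the origin, of length $2q$ and radius $Cq^{-1/(\nu-1)}$, contains a nonzero lattice point. Hence the unit sphere is covered by the caps with center $\hat p$ and radius $Cq^{-1/(\nu-1)}/|p|$, for $0<|p|\leq2q$. The caps with $|p|\leq\delta q$ have total area at most
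\[
Cq^{-1}\sum_{0<|p|\leq\delta q}|p|^{1-\nu}\leq C\delta .
\]
For a small fixed $\delta$, the other caps thus cover half of the sphere, and their radii are $O(1/m)$. A maximal $20/m$-separated family of their centers has at least $cm^{\nu-1}$ elements. Each $p'\neq0$ lies within distance $1/m$ of only $O(1)$ of the corresponding lines. We therefore obtain (b) by removing $O((\log m)^\nu)$ elements.
\end{proof}

\small
\begin{thebibliography}{AAMN}

\bibitem[AC]{AC} J.~Aguilar and J.-M.~Combes. A class of analytic perturbations for one-body Schr\"odinger Hamiltonians. \emph{Comm. Math. Phys.} 22 (1971).

\bibitem[AAMN]{AAMN} D.~Albritton, S.~Armstrong, J.-C.~Mourrat and M.~Novack. Variational methods for the kinetic Fokker--Planck equation. \emph{Anal. PDE} 17 (2024).

\bibitem[ABL]{ABL} P.~Alphonse, J.-M.~Bouclet and M.~L\'eautaud. Short-time parametrix for the Fokker--Planck semigroup and applications. arXiv:2607.13814 (2026).

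\bibitem[BL]{BL} J.-M.~Bismut and G.~Lebeau. \emph{The hypoelliptic Laplacian and Ray--Singer metrics}. Princeton University Press, 2008.

\bibitem[Ch]{Ch} T.~Christiansen. Several complex variables and the distribution of resonances in potential scattering. \emph{Comm. Math. Phys.} 259 (2005).

\bibitem[CH]{CH} T.~Christiansen and P.~D.~Hislop. The resonance counting function for Schr\"odinger operators with generic potentials. \emph{Math. Res. Lett.} 12 (2005).

\bibitem[Cu]{Cu} T.~Cunningham. Schr\"odinger operators with generic potentials achieve maximal resonance density. arXiv:2606.09358 (2026).

\bibitem[DV]{DV} T.-C.~Dinh and D.-V.~Vu. Asymptotic number of scattering resonances for generic Schr\"odinger operators. \emph{Comm. Math. Phys.} 326 (2014).

\bibitem[EH]{EH} J.-P.~Eckmann and M.~Hairer. Spectral properties of hypoelliptic operators. \emph{Comm. Math. Phys.} 235 (2003).

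\bibitem[EN]{EN} K.-J.~Engel and R.~Nagel. \emph{One-parameter semigroups for linear evolution equations}. Springer, 2000.

\bibitem[GLPS]{GLPS} F.~Golse, P.-L.~Lions, B.~Perthame and R.~Sentis. Regularity of the moments of the solution of a transport equation. \emph{J. Funct. Anal.} 76 (1988).

\bibitem[HS]{HS} M.~Hager and J.~Sj\"ostrand. Eigenvalue asymptotics for randomly perturbed non-selfadjoint operators. \emph{Math. Ann.} 342 (2008).

\bibitem[HelN]{HeN} B.~Helffer and F.~Nier. \emph{Hypoelliptic estimates and spectral theory for Fokker--Planck operators and Witten Laplacians}. Lecture Notes in Math. 1862, Springer, 2005.

\bibitem[H\'erN]{HN} F.~H\'erau and F.~Nier. Isotropic hypoellipticity and trend to equilibrium for the Fokker--Planck equation with a high-degree potential. \emph{Arch. Ration. Mech. Anal.} 171 (2004).

\bibitem[HSS]{HSS} F.~H\'erau, J.~Sj\"ostrand and C.~C.~Stolk. Semiclassical analysis for the Kramers--Fokker--Planck equation. \emph{Comm. Partial Differential Equations} 30 (2005).

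\bibitem[NSW]{NSW} F.~Nier, X.~Sang and F.~White. Global subelliptic estimates for geometric Kramers--Fokker--Planck operators on closed manifolds. arXiv:2402.07511 (2024).

\bibitem[Si]{Si} B.~Simon. \emph{Trace ideals and their applications}, second edition. American Mathematical Society, 2005.

\bibitem[Sj]{Sj} J.~Sj\"ostrand. \emph{Non-self-adjoint differential operators, spectral asymptotics and random perturbations}. Birkh\"auser, 2019.

\bibitem[Ve]{Ve} E.~Vesentini. On the subharmonicity of the spectral radius. \emph{Boll. Un. Mat. Ital.} (4) 1 (1968).

\bibitem[Vi]{Vi} C.~Villani. On the kinetic Fokker--Planck equation in curved geometry. arXiv:2608.14904 (2026).

\bibitem[Wa]{Wa} X.~P.~Wang. Resonances of the Kramers--Fokker--Planck operator. arXiv:2611.12272 (2026).

\end{thebibliography}

\end{document}
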